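\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\title{The Exact Speed of Learning on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long-lived rational agents receive a private signal in every period and observe the past actions of their neighbors. We determine how fast they learn. The equilibrium speed of $n$ agents never exceeds an explicit constant $r_n$. With two states it equals $r_n$ on every strongly connected network, provided that signals are unbounded or agents are not too patient. A directed cycle then learns exactly as fast as a complete network, and no planner can do better. With three states the shape of the network can matter, even for myopic agents.
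\end{abstract}

\maketitle

\section{Introduction}

We study the speed at which rational agents learn a fixed state by repeatedly observing each other on a network. \citet{HST} showed that on a strongly connected network this speed is at most a constant $M$, twice the largest log-likelihood ratio of a private signal. Their theorem does not say what the speed is, or whether some networks are faster than others. We answer both questions.

In the model, each of $n$ agents receives a conditionally i.i.d.\ signal in every period, sees what his neighbors have done, and takes an action. Payoffs depend on one's own action and the state, and are discounted. The speed of learning is the exponential rate at which the probability of a mistake vanishes.

Our main result (Theorem~\ref{thm:main}) is that with two states the speed equals a number $r_n$ that depends only on $n$ and on the signal distributions. This holds in every equilibrium on every strongly connected network, as long as signals are unbounded or the discount factor is below a threshold. For any number of states, $r_n$ is an upper bound that no strategy profile can beat, and every agent who observes another agent learns at speed at least $r_2$ in equilibrium (Theorem~\ref{thm:bounds}).

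For example, suppose that signals are Gaussian, and let $r_1$ be the speed of an isolated agent. Whatever the utility and the discount factor, $n$ agents learn at speed
\[
r_n=\frac{4n}{(1+\sqrt n)^2}\,r_1 .
\]
It makes no difference whether each of them observes everyone, or only his predecessor on a directed cycle. As a second example, let the state and the actions be binary, and let each signal match the state with probability $0.9$. Here $M\approx4.39$ and $r_1\approx0.51$. At every discount factor, two agents learn at speed $0.70$ and twenty agents at speed $1.28$, and the speed tends to $1.76$ as $n$ grows.

The mechanism is as follows. Outside an event of probability about $\ee^{-r_nt}$, some agent's own signals suffice to identify the state at time $t$. Slower learning would require this agent to be right for a long time without persuading the others. They could resist him only if they found it plausible that he is persistently wrong in the face of disagreement. But an agent who persists in an action reveals only that his evidence lies above some cutoff. We show that this makes persistence too informative to be resisted.

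It is natural to conjecture that the speed is $r_n$ with no further hypothesis. This is false: with three states there is a strongly connected network on which myopic agents learn strictly more slowly than on the complete network (Theorem~\ref{thm:three}). We leave open the two-state case in which signals are bounded, agents are patient and the network is incomplete, except as covered by condition (c) of Theorem~\ref{thm:main}.

\subsection*{Related Literature}
The model is that of \citet{HST}. They allow signals to vary across agents and over time. We take them to be identically distributed, and treat variation across agents in Appendix~\ref{app:het}. The rate $r_n$ originates with \citet{HMST}, who use a fixed-point argument to estimate the probability of a lasting wrong consensus among myopic agents on the complete network. \citet{Brandl} bounds the speed of the slowest agent, under arbitrary strategies, by a Kullback--Leibler divergence, and shows that a planner can approach this bound in large networks. His bound is $\lim_nr_n$, and is strictly larger than every $r_n$.

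The closest paper is \citet{Liu}. For two states, two actions and symmetric binary signals, Liu proves that every sequential equilibrium on the complete network has speed $r_n$, and that no network has a faster equilibrium. For other finite signals Liu shows that the complete network beats autarky. \citet{Rosp} shows that myopic agents with two states and symmetric signals beat autarky on any network in which they observe someone. For Gaussian signals her guarantees range from $\frac{29}{24}r_1$ to $\frac32r_1$. We obtain the exact speed for general signals and, most importantly, for incomplete networks.

We borrow several ideas. Lemma~\ref{lem:confident} and its use for imitation are adapted from \citet{HST}. The product form of action histories is used by \citet{HMST}, \citet{Brandl} and \citet{Liu}. Our upper bound follows Liu in changing measure along one history of positive probability, though we make no use of equilibrium. Lemma~\ref{lem:convinced} is the error tradeoff of \citet{Hoeffding}, and Brandl's planner uses similar tests of whether private signals are decisive.

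\section{Model}

The set of agents is $N=\{1,\dots,n\}$, and the periods are $t=1,2,\dots$. The state $\omega$ is drawn from a full-support prior on a finite set $\Omega$ with at least two elements. We write $\PP_g$ and $\E_g$ for probability and expectation given $\omega=g$.

\subsection{Actions and Utility}
In period $t$ agent $i$ takes an action $a^i_t$ from a finite set $A$ and earns $u(a^i_t,\omega)$, which he does not observe. Each state $g$ has a unique optimal action $a^g$, and these actions are distinct. The \emph{loss} from action $a$ is $\Delta(a,g)=u(a^g,g)-u(a,g)$. Let $\underline c$ and $\overline c$ be the smallest and largest values of $\Delta(a,g)$ over all $g$ and $a\ne a^g$. Utility is \emph{matching} if $A=\Omega$ and $u(a,g)=1_{a=g}$.

\subsection{Information}
Agent $i$ receives a signal $s^i_t$ in a standard Borel space. Given $\omega=g$, signals are i.i.d.\ across agents and periods with law $\mu_g$. We also write $\mu_g$ for the law of a sequence of signals. The laws $\mu_g$ are distinct and mutually absolutely continuous. Let
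\[
\ell_{g,f}=\log\frac{d\mu_g}{d\mu_f},\qquad X^{i,g,f}_t=\sum_{\tau\le t}\ell_{g,f}(s^i_\tau).
\]
We assume neither boundedness nor moments.

Agent $i$ observes a set $N_i\ni i$ of agents. When he acts at $t$ he knows his first $t$ signals and the history $H^i_t=(a^j_\tau)_{j\in N_i,\tau<t}$. The network is \emph{complete} if $N_i=N$ for all $i$. It is \emph{strongly connected} if every agent is joined to every other by a chain of observations.

\subsection{Equilibrium}
A strategy maps an agent's information measurably to actions. Appending an independent uniform variable to each signal changes no likelihood ratio, so it suffices to consider pure strategies. Agents maximize expected utility, discounted by a common factor $\delta\in[0,1)$, and \emph{equilibrium} means Nash equilibrium. When $\delta=0$ agents are \emph{myopic}: in each period they maximize expected flow utility.

\subsection{Speed of Learning}
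Agent $i$ \emph{errs} at $t$ if $a^i_t\ne a^\omega$. His \emph{speed of learning} is
\begin{equation}\label{eq:speed}
\liminf_{t\to\infty}-\frac1t\log\PP[a^i_t\ne a^\omega].
\end{equation}

\section{The Groupthink Benchmark}

For $f\ne g$ and $z\in[0,1]$ let $\Lambda_{f,g}(z)=-\log\E_f[\ee^{z\ell_{g,f}}]$, and define
\begin{equation}\label{eq:rn}
r_n=\min_{f\ne g}\ \max_{z\in[0,1]}\ \frac{n\,\Lambda_{f,g}(z)}{1+(n-1)z}.
\end{equation}
The function $\Lambda_{f,g}$ is continuous, vanishes at $0$ and $1$, and is smooth with negative second derivative in between. As $z\downarrow0$, the ratio $\Lambda_{f,g}(z)/z$ increases to the Kullback--Leibler divergence $D(\mu_f\|\mu_g)\in(0,\infty]$. Hence the maxima in \eqref{eq:rn} are interior, and
\begin{equation}\label{eq:KL}
r_1<r_2<\cdots<\lim_nr_n=\min_{f\ne g}D(\mu_f\|\mu_g).
\end{equation}
The first term is the Chernoff exponent, which is the speed in autarky. The limit is at most $M/2$. For two Gaussian laws with a common variance, $\Lambda_{f,g}(z)=4r_1z(1-z)$. The maximizer is then $z=1/(1+\sqrt n)$, which gives the formula in the introduction.

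To interpret $r_n$, take a minimizing pair $(f,g)$. There is a distribution $\nu$ with $D(\nu\|\mu_g)=r_n=nD(\nu\|\mu_f)$. One agent's signals resemble $\nu$ in state $g$ about as often as everyone's signals resemble $\nu$ in state $f$. Such signals are just weak enough for a consensus on $a^g$ to survive.

\section{Results}

With two states, let $\varepsilon_k$ be the probability of misidentifying the state after $k$ signals, for a Bayesian with the least favorable prior. Thus $\varepsilon_0=1/2$.

\begin{theorem}\label{thm:main}
Suppose that there are two states, and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\ell_{g,f}$ is essentially unbounded above and below;
\item $\delta\le\delta_0$, where $\delta_0>0$ depends only on the utility and the signal distributions;
\item there are two actions, and $\sum_{k\ge0}\delta^k\varepsilon_k<1$;
\item the network is complete.
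\end{enumerate}
Then in every equilibrium on a strongly connected network of $n$ agents,
\[
\lim_{t\to\infty}-\frac1t\log\PP[a^i_t\ne a^\omega]=r_n\qquad\text{for all } i.
\]
\end{theorem}

Since $\varepsilon_k\le\frac12\ee^{-k\Lambda_{f,g}(1/2)}$, the inequality in (c) holds for all signals when $\delta\le1/2$. It holds for all $\delta$ when signals are binary and correct with probability at least $0.9$. Indeed, then $\varepsilon_2\le\varepsilon_1\le0.1$ and $\varepsilon_k\le\frac12(0.6)^k$, so the sum is at most $0.97$.

The next theorem needs none of these conditions.

\begin{theorem}\label{thm:bounds}
Let the number of states be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item Consider any network and any strategy profile. If all $n$ agents have speed at least $r_n$, then for each of them \eqref{eq:speed} is a limit and equals $r_n$. In particular, some agent has speed at most $r_n$.
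\item In any equilibrium on any network, an agent who observes another agent has speed at least $r_2$.
\item Myopic agents with matching utility have speed $r_n$ on the complete network.
\end{enumerate}
\end{theorem}

On a strongly connected network all agents have the same equilibrium speed (see \S\ref{sec:behavior}). For $n\ge2$ this speed therefore lies in $[r_2,r_n]$, and by (iii) the upper bound is sharp for every $n$ and every signal structure.

The two theorems also solve, for two states, the planner's problem posed by \citet{HST}. On any strongly connected network, the highest speed that a planner can secure for all agents is $r_n$, and myopic behavior already attains it.

\section{Analysis}

This section states the lemmas behind these results and sketches the proof of Theorem~\ref{thm:main}. Full proofs are in Appendix~\ref{app:proofs}. The letter $C$ denotes constants that do not depend on $t$.

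\subsection{Beliefs}
Let $v$ specify the actions of the agents in $N_i$. Denote by $S^i_t(v)$ the set of signal sequences with which $i$, when shown $v$, takes his own actions in $v$ through period $t$. Denote by $\psi_{g,t}(v)$ the probability in state $g$ that his other neighbors follow $v$ through period $t$, when his own actions are held fixed at those in $v$. By induction on $t$, for any set $E$ of $i$'s signal sequences,
\begin{equation}\label{eq:factor}
\PP_g[H^i_{t+1}\text{ agrees with }v,\ s^i\in E]=\psi_{g,t}(v)\,\mu_g(E\cap S^i_t(v)).
\end{equation}
So $i$'s posterior log-odds of $g$ against $f$ equal $X^{i,g,f}_t$ plus a function of $H^i_t$. Likewise, if $h$ specifies everyone's actions, then
\begin{equation}\label{eq:product}
\{\text{play follows $h$ through }t\}=\prod_{i\in N}S^i_t(h).
\end{equation}

We say that $i$ is \emph{convinced} of $g$ at time $t$ if $X^{i,g,f}_t\ge\frac{n-1}{n}r_nt$ for all $f\ne g$. We denote this event by $B^{i,g}_t$.

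\begin{lemma}\label{lem:convinced}
For $f\ne g$, we have $\PP_f[B^{i,g}_t]\le\ee^{-r_nt}$ and $\PP_g[\text{not }B^{i,g}_t]\le|\Omega|\,\ee^{-r_nt/n}$.
\end{lemma}

\subsection{Behavior}\label{sec:behavior}
A forward-looking agent may experiment, but not when he is nearly sure of the state. Let $\kappa=\overline c/((1-\delta)\underline c)$.

\begin{lemma}\label{lem:confident}
In equilibrium, for every state $g$ and every event $F$ known to $i$ at time $t$,
\[
\PP[F,\ a^i_t\ne a^g,\ \omega=g]\le\kappa\,\PP[F,\ a^i_t\ne a^g,\ \omega\ne g].
\]
\end{lemma}

Let $\hat\omega$ be any guess of the state that $i$ can form at time $t$. Taking $F=\{\hat\omega=g\}$ and summing over $g$ gives
\begin{equation}\label{eq:imitate}
\PP[a^i_t\ne a^\omega]\le(1+\kappa)\,\PP[\hat\omega\ne\omega].
\end{equation}
In particular, an agent learns at least as fast as anyone he observes. Lemmas~\ref{lem:convinced} and~\ref{lem:confident} also imply that the whole group is rarely wrong.

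\begin{lemma}\label{lem:all}
Fix an equilibrium and $K\ge0$. The probability that every agent errs at least once in periods $t,\dots,t+K$ is at most $C\ee^{-r_nt}$.
\end{lemma}

With two states, call an equilibrium \emph{nearly monotone} if the following holds for both orderings $(f,g)$. There are numbers $w\ge0$ and $\rho$ with
\[
r_n<\rho<D(\mu_g\|\mu_f),\qquad \mu_g(\ell_{g,f}>\rho+w)>0,
\]
and cutoffs $c^i_t=c^i_t(H^i_t)\in[-\infty,\infty]$, such that almost surely
\begin{equation}\label{eq:cutoff}
X^{i,g,f}_t>c^i_t+w\ \Longrightarrow\ a^i_t=a^g\ \Longrightarrow\ X^{i,g,f}_t\ge c^i_t .
\end{equation}
That is, agents use cutoff rules outside a band that one good signal can cross. Conditions (a)--(c) are used only to establish this property.

\begin{lemma}\label{lem:monotone}
Under any of (a), (b) and (c), every equilibrium is nearly monotone.
\end{lemma}

\subsection{Lasting Consensus}
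An agent who rarely abandons a correct action must keep to it even when his signals are fairly discouraging. He will then often keep to it when it is wrong.

\begin{lemma}\label{lem:consensus}
Let $(f,g)$ attain the minimum in \eqref{eq:rn}. Consider any strategy profile in which agent $i$ has speed at least $r_n$. Let $v$ be an infinite history of the actions of $N_i$ that has positive probability in state $g$, and in which $i$ eventually always takes $a^g$. Then $\mu_f(S^i_t(v))\ge\ee^{-r_nt/n-o(t)}$.
\end{lemma}

Lemmas~\ref{lem:convinced} and~\ref{lem:consensus} concern a single agent's signals, and they hold with any positive integer in place of $n$.

\subsection{Lasting Disagreement}\label{sec:disagree}
Fix an equilibrium. Let $\eta_t$ be the probability that some agent errs at $t$, and let
\[
y_t=\ee^{r_nt}\eta_t,\qquad \bar y_t=\max_{\tau\le t}y_\tau .
\]
We want to show that $y_t$ is bounded. In this subsection we suppose instead that $\bar y_t\to\infty$, and we measure a sequence of events $E_t$ by
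\[
\|E_t\|=\limsup_{t\to\infty}\frac{\ee^{r_nt}\,\PP[E_t]}{\bar y_t}.
\]
This quantity is monotone and subadditive, and it vanishes if $\PP[E_t]\le C\ee^{-r_nt}$. Applying \eqref{eq:imitate} to an agent's own previous action gives $\bar y_t\le\bar y_{t+1}\le C\bar y_t$. So a fixed shift in time changes $\|E_t\|$ by at most a constant factor. Since $y_t=\bar y_t$ infinitely often,
\begin{equation}\label{eq:one}
\|\text{some agent errs at }t\|=1 .
\end{equation}
A family of events $E_{t,K}$ is \emph{negligible} if $\lim_{K\to\infty}\|E_{t,K}\|=0$.

Suppose that there are two states. Let $R^j_{t,K}$ be the event that $j$ takes the right action $a^\omega$ in all of the periods $t-K,\dots,t$. Let $W^j_{t,K}$ be the event that in all of these periods he takes the action that is optimal in the other state. The following lemma is the main step.

\begin{lemma}\label{lem:disagree}
Suppose that the equilibrium is nearly monotone and that $\bar y_t\to\infty$. If $k\in N_j$, then $W^j_{t,K}\setminus W^k_{t-1,0}$ is negligible.
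\end{lemma}

To see why, suppose that $j$ keeps taking $a^g$ in state $f$ while he sees $k$ do something else. His recent signals cannot strongly favor $g$, since such signals are too rare in state $f$. As he chooses $a^g$ anyway, his observations must be about as likely in state $g$. But in state $g$ he would take the same actions with better signals, which are far more likely there. Nobody else would notice the change, and $k$ would still err. So the original event is far less likely than a mistake by $k$.

\subsection{Proof Sketch for Theorem~\ref{thm:main}}
Suppose that $y_t$ is unbounded, and ignore negligible events. By Lemma~\ref{lem:disagree}, if one agent is persistently wrong then so are those he observes, and hence so is everyone. Lemma~\ref{lem:all} rules this out. Persistence is therefore reliable: if one agent is persistently right then his observers follow him, and hence so does everyone. By Lemma~\ref{lem:all} again, some agent is persistently right. So nobody errs, which contradicts \eqref{eq:one}. Thus the speed is at least $r_n$, and Lemma~\ref{lem:consensus} gives the reverse inequality.

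\section{Networks whose Shape Matters}

With three states, every informative signal may give an agent a reason to leave his current action. Persistence can then reveal that he has learned nothing, and the argument above fails. So does its conclusion.

\begin{theorem}\label{thm:three}
There are three states and a finite full-support signal structure with the following property. Eighteen myopic agents with matching utility have an equilibrium, on some strongly connected network, whose speed is strictly less than $r_{18}$.
\end{theorem}

By Theorem~\ref{thm:bounds}(iii), the same agents attain $r_{18}$ on the complete network. The slower network has three groups, each with a leader who observes everyone and five followers who observe only that leader. Each group may keep to a different action. The leaders see a balanced disagreement and learn nothing from it. The followers never see the disagreement, and so those who know the state cannot correct those who do not.

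\section{Conclusion}

With two states and under the conditions of Theorem~\ref{thm:main}, the speed of learning depends on how many agents are connected, and not on how they are connected. It is also the best speed that any strategies can achieve. Both the number of states and the symmetry among agents matter for this conclusion, as Theorem~\ref{thm:three} and Appendix~\ref{app:het} show.

We do not know whether conditions (a)--(d) can be dropped when there are two states. Without them we prove only that the speed lies in $[r_2,r_n]$. A slower equilibrium could not be nearly monotone, so it would need patient agents who abandon an action because they have become more confident in it. Our results are also asymptotic. The network may well affect the constants, and so the quality of early decisions.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:convinced}]
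Fix $f\ne g$. Write $X=X^{i,g,f}_t$ and $b=\frac{n-1}nr_n$. By \eqref{eq:rn} there is a $z\in(0,1)$ with $\Lambda:=\Lambda_{f,g}(z)\ge r_n/n+zb$. Since $\E_f[\ee^{zX}]=\E_g[\ee^{-(1-z)X}]=\ee^{-\Lambda t}$, Markov's inequality gives
\[
\PP_f[X>-bt]\le\ee^{(zb-\Lambda)t}\le\ee^{-r_nt/n},\qquad
\PP_g[X\le-bt]\le\ee^{-((1-z)b+\Lambda)t}\le\ee^{-r_nt}.
\]
The event $B^{i,f}_t$ is the intersection of the events $\{X^{i,g,f}_t\le-bt\}$ over $g\ne f$. The lemma follows, with the names of $f$ and $g$ exchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:confident}]
Let $F'=F\cap\{a^i_t\ne a^g\}$, and consider the deviation that takes $a^g$ from period $t$ onward whenever $F'$ occurs. Discounted to period $t$, its expected loss on $F'$ is at most $\overline c\,\PP[F',\omega\ne g]/(1-\delta)$. The equilibrium loss on $F'$ is at least $\underline c\,\PP[F',\omega=g]$, and it cannot exceed the loss from deviating.
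\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
By Lemmas~\ref{lem:convinced} and~\ref{lem:confident}, for every $\tau\ge t$,
\begin{equation}\label{eq:convinced-errs}
\PP[B^{i,g}_t,\ a^i_\tau\ne a^g,\ \omega=g]\le\kappa\,\ee^{-r_nt}.
\end{equation}
By Lemma~\ref{lem:convinced} and independence,
\begin{equation}\label{eq:nobody}
\PP_g[\text{nobody is convinced of $g$ at }t]\le|\Omega|^n\ee^{-r_nt}.
\end{equation}
If every agent errs, then either nobody is convinced of the true state or a convinced agent errs. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Fix $(f,g)$ and any $\rho$ strictly between $r_n$ and $D(\mu_g\|\mu_f)$, which exists by \eqref{eq:KL}. Let $o$ be $i$'s posterior odds of $g$ against $f$ at time $t$. Recall that $\log o-X^{i,g,f}_t$ is a function of $H^i_t$.

(a) By Lemma~\ref{lem:confident}, almost surely $a^i_t\ne a^g$ implies $o\le\kappa$, and $a^i_t=a^g$ implies $o\ge1/\kappa$. So \eqref{eq:cutoff} holds with $w=2\log\kappa$. Any finite $w$ is admissible when $\ell_{g,f}$ is unbounded above.

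(b) The agent could take any action $a$ now and $a^g$ thereafter. Hence, almost surely,
\[
o\,\Delta(a^i_t,g)+\Delta(a^i_t,f)\le o\,\Delta(a,g)+\Delta(a,f)+\delta\kappa\underline c\qquad\text{for all }a .
\]
Let $o^*=\max_{a\ne a^g}(\Delta(a^g,f)-\Delta(a,f))/\Delta(a,g)$, which is positive. If $a^i_t\ne a^g$, then taking $a=a^g$ gives $o\le o^*+\delta\kappa$. If $a^i_t=a^g$, then taking the maximizing $a$ gives $o\ge o^*-\delta\kappa$. So for small $\delta$, \eqref{eq:cutoff} holds with
\[
w=\log\frac{o^*+\delta\kappa}{o^*-\delta\kappa},
\]
which tends to $0$ with $\delta$. If $\ell_{g,f}$ is unbounded above, this $w$ is admissible. Otherwise $\operatorname{ess\,sup}\ell_{g,f}-D(\mu_g\|\mu_f)$ is positive, because $\ell_{g,f}$ is not constant, and we choose $\delta_0$ so that $w$ is smaller than this difference.

(c) We prove \eqref{eq:cutoff} with $w=0$, which is admissible because $\rho<\E_g[\ell_{g,f}]$. Fix a value of $H^i_t$ with positive probability, and call $i$'s first $t$ signals his \emph{type}. A \emph{plan} is a rule for acting from $t$ onward as a function of subsequent observations. Let $m_g(\pi)$ and $m_f(\pi)$ be the expected discounted numbers of mistakes under plan $\pi$ in the two states. By \eqref{eq:product}, given the state and $H^i_t$, the type is independent of the others' signals. So these numbers do not depend on the type.

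The expected loss of a type is proportional to $\lambda m_g+(1-\lambda)m_f$, where $\lambda\in(0,1)$ is strictly increasing in $X^{i,g,f}_t$. Almost every type uses a plan that minimizes this expression. Otherwise one of countably many plans, chosen with dense values of $(m_g,m_f)$, would be a profitable deviation. An agent can always rely on his own future signals, so the minimum is at most $\sum_k\delta^k\varepsilon_k<1$.

Suppose that a minimizing type $\lambda$ uses a plan $\pi$ that starts with $a^g$, while a minimizing type $\lambda'>\lambda$ uses a plan $\pi'$ that starts with $a^f$. Their two optimality conditions imply $m_g(\pi)\ge m_g(\pi')$. But $m_g(\pi')\ge1$ and $m_f(\pi)\ge1$, because of the first actions. So $\lambda m_g(\pi)+(1-\lambda)m_f(\pi)\ge1$, a contradiction. We may thus let $c^i_t$ be the infimum of $X^{i,g,f}_t$ over the minimizing types who take $a^g$.
\end{proof}

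\begin{proof}[Proof of Lemma~\ref{lem:consensus}]
Write $\Lambda=\Lambda_{f,g}$, and define $\nu_z$ by $d\nu_z/d\mu_f=\ee^{z\ell_{g,f}+\Lambda(z)}$ for $z\in(0,1)$. Then
\[
D(\nu_z\|\mu_f)=\Lambda(z)-z\Lambda'(z),\qquad D(\nu_z\|\mu_g)=\Lambda(z)+(1-z)\Lambda'(z).
\]
At the maximizer $z^*$ in \eqref{eq:rn} we have $\Lambda'(z^*)=\frac{n-1}nr_n$, so these divergences equal $r_n/n$ and $r_n$. The second is strictly decreasing in $z$. Fix $z\in(z^*,1)$, put $\nu=\nu_z$, and choose $D(\nu\|\mu_g)<\rho<\rho'<r_n$.

Write $S_t=S^i_t(v)$, and let $\alpha>0$ be the probability of $v$ in state $g$. By \eqref{eq:factor}, both $\psi_{g,t}(v)$ and $\mu_g(S_t)$ are at least $\alpha$. For large $t$, leaving $v$ at time $t$ is a mistake in state $g$. Hence
\[
\alpha\,\mu_g(S_{t-1}\setminus S_t)\le\PP_g[a^i_t\ne a^g]\le\ee^{-\rho't}.
\]
Let $Q_T$ be the law under which signals are drawn from $\mu_g$ through period $T$ and from $\nu$ afterward. Let $G_T$ be the event that
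\[
\sum_{\tau=T+1}^t\log\frac{d\nu}{d\mu_g}(s_\tau)\le c+\rho(t-T)\qquad\text{for all }t>T .
\]
By the strong law of large numbers we can choose $c$, independently of $T$, so that $Q_T(G_T)\ge1/2$. Then $Q_T(S_T\cap G_T)\ge\alpha/2$. On the other hand, for large $T$,
\[
\sum_{t>T}Q_T\big(G_T\cap(S_{t-1}\setminus S_t)\big)\le\frac1\alpha\sum_{t>T}\ee^{c+\rho(t-T)-\rho't},
\]
and this tends to $0$ as $T\to\infty$. So $Q_T(\bigcap_tS_t)>0$ for some $T$.

Under this $Q_T$, the log-likelihood ratio of the first $t$ signals against $\mu_f$ is almost surely $tD(\nu\|\mu_f)+o(t)$. Changing measure gives $\mu_f(S_t)\ge\ee^{-tD(\nu\|\mu_f)-o(t)}$. Now let $z\downarrow z^*$.
\end{proof}

We use the inequality of \citet{Harris}: for independent real random variables, an increasing event $V$ and a decreasing event $V'$ satisfy $\PP[V\cap V']\le\PP[V]\,\PP[V']$.

\begin{proof}[Proof of Lemma~\ref{lem:disagree}]
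Fix $f\ne g$, and take $w$, $\rho$ and the cutoffs from the definition of near monotonicity. Write $Y_\tau=\ell_{g,f}(s^j_\tau)$. For $m\ge1$ define
\begin{align*}
E_{t,m}&=\{a^j_{t-m}=\dots=a^j_t=a^g,\ a^k_{t-1}\ne a^g\},\\
F_{t,m}&=E_{t,m}\cap\{Y_{t-m}\le\rho,\ Y_{t-m+1}+\dots+Y_t\le\rho m\}.
\end{align*}
It suffices to show that $E_{t,K}\cap\{\omega=f\}$ is negligible. Let
\[
\gamma=\PP_g[Y_1>\rho+w]>0,\qquad \beta_m=\PP_g[Y_1+\dots+Y_m\le\rho m].
\]
We have $\beta_m\le\ee^{m(z\rho-\Lambda_{g,f}(z))}$ for $z\in(0,1)$. The exponent is negative for small $z$, since $\rho<D(\mu_g\|\mu_f)$. So $\sum_m\beta_m<\infty$.

We first prove that
\begin{equation}\label{eq:upgrade}
\PP_g[F_{t,m}]\le\frac{\beta_m}{\gamma}\,\PP_g[E_{t,m}].
\end{equation}
Put $\tau=t-m$. Fix a value $v$ of $H^j_t$ that is compatible with $E_{t,m}$ and has $\psi_{g,t-1}(v)>0$. Fix also $j$'s first $\tau-1$ signals, in $S^j_{\tau-1}(v)$. Let $U$ be the set of $(s_\tau,\dots,s_t)$ with which $j$, when shown $v$, takes $a^g$ in all of the periods $\tau,\dots,t$. Let $V$ be the set of $(s_{\tau+1},\dots,s_t)$ such that
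\[
X^{j,g,f}_{\tau-1}+\rho+Y_{\tau+1}+\dots+Y_{t'}\ge c^j_{t'}\qquad\text{for }t'=\tau,\dots,t,
\]
with the cutoffs evaluated along $v$. Applying \eqref{eq:cutoff} period by period shows that, up to null sets,
\[
U\cap\{Y_\tau\le\rho\}\subseteq\{Y_\tau\le\rho\}\times V,\qquad \{Y_\tau>\rho+w\}\times V\subseteq U .
\]
The event $V$ is increasing in $(Y_{\tau+1},\dots,Y_t)$. By the first inclusion and Harris's inequality, and then by the second inclusion,
\[
\mu_g\big(U,\ Y_\tau\le\rho,\ Y_{\tau+1}+\dots+Y_t\le\rho m\big)\le\beta_m\,\mu_g(V)\le\frac{\beta_m}\gamma\,\mu_g(U).
\]
Integrate over the first $\tau-1$ signals, multiply by $\psi_{g,t-1}(v)$, and sum over $v$. By \eqref{eq:factor} this yields \eqref{eq:upgrade}.

The event $F_{t,m}$ is known to $j$ at time $t$, and on it $a^j_t\ne a^f$. In state $g$, the event $E_{t,m}$ includes a mistake by $k$ at $t-1$. So Lemma~\ref{lem:confident} and \eqref{eq:upgrade} give
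\begin{equation}\label{eq:F}
\PP[F_{t,m},\ \omega=f]\le\kappa\,\PP[F_{t,m},\ \omega=g]\le\frac{\kappa\beta_m}\gamma\,\eta_{t-1}.
\end{equation}

Now fix $1\le L<K$. On $E_{t,K}\cap\{\omega=f\}$, agent $j$ errs in each of the periods $t-K,\dots,t$, and at least one of the following occurs:
\begin{enumerate}[label=(\arabic*)]
\item $Y_{t-m+1}+\dots+Y_t>\rho m$ for some $m\in[L,K)$;
\item $Y_{t-m}>\rho$ for all $m\in[L,K)$;
\item $F_{t,m}$ occurs for some $m\in[L,K)$.
\end{enumerate}
In state $f$, signals are independent of earlier mistakes, and $\E_f[\ee^{Y_\tau}]=1$. By Markov's inequality, the first case has probability at most $\sum_{m=L}^{K-1}\eta_{t-m}\ee^{-\rho m}$, and the second at most $\eta_{t-K}\ee^{-\rho(K-L)}$. The third is bounded by \eqref{eq:F}. Since $\eta_{t-m}\le\bar y_t\ee^{-r_n(t-m)}$, we obtain
\[
\|E_{t,K}\cap\{\omega=f\}\|\le\sum_{m\ge L}\ee^{-(\rho-r_n)m}+\ee^{\rho L-(\rho-r_n)K}+\frac{\kappa\ee^{r_n}}{\gamma}\sum_{m\ge L}\beta_m .
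\]
Let $K\to\infty$, and then $L\to\infty$.
\end{proof}

The following claim handles the complete network.

\begin{claim}\label{cl:complete}
Consider an equilibrium on the complete network. Suppose that there are two states, or that agents are myopic with matching utility. Then $\eta_t\le C\ee^{-r_nt}$.
\end{claim}

\begin{proof}
For $f\ne g$ and any event $F$ known to $j$ at time $t$,
\begin{equation}\label{eq:plausible}
\PP_f[F,\ a^j_t=a^g]\le C\,\PP_g[F].
\end{equation}
With two states this follows from Lemma~\ref{lem:confident}. With myopic agents and matching utility, it holds because $j$ takes $a^g$ only when $g$ is a most likely state.

Fix $g$ and $t\ge2$. Let $H$ be the public history through period $t-1$, and write $B^j=B^{j,g}_{t-1}$. Let $J=J(H)$ be an agent who minimizes $\PP_g[\text{not }B^j\mid H]$. Let $Z$ be the event that not all agents took $a^g$ at $t-1$. By \eqref{eq:product}, the events $B^j$ are independent given $H$ and the state. So by H\"older's inequality and \eqref{eq:nobody},
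\[
\PP_g[Z,\ \text{not }B^J]\le\E_g\big[1_Z\,\PP_g[\text{no }B^j\text{ occurs}\mid H]^{1/n}\big]\le C\eta_{t-1}^{1-1/n}\ee^{-r_nt/n}=:\xi_t .
\]
Let $T_g=Z^c\cup\{a^J_t=a^g\}$. Everyone knows at time $t+1$ whether $T_g$ occurred. By \eqref{eq:convinced-errs},
\[
\PP_g[\text{not }T_g]\le\xi_t+C\ee^{-r_nt}.
\]
For $f\ne g$,
\[
\PP_f[T_g]\le\PP_f[Z^c]+\sum_j\PP_f[B^j]+\sum_j\PP_f[Z,\ J=j,\ \text{not }B^j,\ a^j_t=a^g].
\]
By Lemmas~\ref{lem:all} and~\ref{lem:convinced} and by \eqref{eq:plausible}, this is at most $C(\ee^{-r_nt}+\xi_t)$.

Apply \eqref{eq:imitate} to the guess that names $g$ when $T_g$ is the only one of these events to occur. This gives $y_{t+1}\le C(1+y_{t-1}^{1-1/n})$, and so $y_t$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(i) Suppose that all speeds are at least $r_n$, and let $(f,g)$ attain the minimum in \eqref{eq:rn}. By Borel--Cantelli, in state $g$ all agents almost surely take $a^g$ from some period onward. There are countably many such histories, so one of them, $h$, has positive probability. By \eqref{eq:product} and Lemma~\ref{lem:consensus}, in state $f$ play follows $h$ through period $t$ with probability at least $\ee^{-r_nt-o(t)}$. For large $t$, every agent errs at $t$ on this event.

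(ii) Let $i$ observe $j\ne i$, and define being convinced with $2$ in place of $n$. At time $t+1$, agent $i$ can guess the state of which he was convinced at $t$, if there is one, and otherwise the state indicated by $a^j_t$. This guess is wrong only if $i$ was convinced of a false state, or neither agent was convinced of the true state, or $j$ was convinced of it and erred. By Lemma~\ref{lem:convinced} and \eqref{eq:convinced-errs}, each of these events has probability at most $C\ee^{-r_2t}$. Now apply \eqref{eq:imitate}.

(iii) Combine Claim~\ref{cl:complete} with (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bounds}(i), it suffices to show that $y_t$ is bounded. Under (d) this is Claim~\ref{cl:complete}. In the other cases the equilibrium is nearly monotone by Lemma~\ref{lem:monotone}. Suppose that $\bar y_t\to\infty$, and use the notation of \S\ref{sec:disagree}.

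We first note a chaining rule. Let $G$ stand for either $R$ or $W$, and let $d,d'$ be integers. If $G^j_{t,K}\setminus G^k_{t+d,0}$ and $G^k_{t,K}\setminus G^l_{t+d',0}$ are negligible, then so is $G^j_{t,K}\setminus G^l_{t+d+d',0}$. Indeed, for $L\le K$ the last event is contained in
\[
\big(G^k_{t+d,L}\setminus G^l_{t+d+d',0}\big)\ \cup\ \bigcup_{m=0}^L\big(G^j_{t-m,K-m}\setminus G^k_{t-m+d,0}\big),
\]
and we may let $K\to\infty$ and then $L\to\infty$.

Since the network is strongly connected and agents observe themselves, every agent is joined to every agent by a chain of exactly $n$ observations. By Lemma~\ref{lem:disagree} and the chaining rule, $W^j_{t,K}\setminus W^k_{t-n,0}$ is negligible for all $j$ and $k$. By Lemma~\ref{lem:all}, $\|\bigcap_kW^k_{t-n,0}\|=0$. Hence $W^j_{t,K}$ is negligible for every $j$.

Next, let $j\in N_i$. Apply Lemma~\ref{lem:confident} to agent $i$ at time $t+1$, with $F$ the event that $j$ took $a^g$ in periods $t-K,\dots,t$. Summing over the two states gives
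\[
\PP[R^j_{t,K}\setminus R^i_{t+1,0}]\le\kappa\,\PP[W^j_{t,K}].
\]
So $R^j_{t,K}\setminus R^i_{t+1,0}$ is negligible. By chaining, $R^j_{t-n,K}\setminus R^i_{t,0}$ is negligible for all $i$ and $j$.

Finally,
\[
\{\text{some agent errs at }t\}\subseteq\bigcup_{i,j}\big(R^j_{t-n,K}\setminus R^i_{t,0}\big)\ \cup\ \bigcap_j\big(R^j_{t-n,K}\big)^c .
\]
By Lemma~\ref{lem:all}, the last intersection has $\|\cdot\|=0$ for every $K$. Letting $K\to\infty$ contradicts \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\Omega=A=\mathbb Z/3\mathbb Z$, with the uniform prior. A signal is either blank or one of $\bar0,\bar1,\bar2$, where $\bar f$ is evidence against $f$. For a small $\zeta>0$ let
\[
\mu_g(\text{blank})=\tfrac12,\qquad\mu_g(\bar g)=2\zeta,\qquad\mu_g(\bar f)=\tfrac14-\zeta\quad(f\ne g).
\]
All pairs of states have the same function $\Lambda$, and $\Lambda(z)\to\log\frac43$ as $\zeta\to0$, for each $z\in(0,1)$. Taking $z$ small in \eqref{eq:rn} gives $\liminf_{\zeta\to0}r_{18}/18\ge\log\frac43$. Since $(4/3)^8>8$, for small $\zeta$ we have
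\begin{equation}\label{eq:gap}
\log8+\tfrac{10}{18}r_{18}<r_{18}.
\end{equation}

For each $g$ there is a group consisting of a leader, who observes everyone, and five followers, who observe themselves and their leader. Let $h$ be the history in which the members of each group $g$ always take $g$. They break ties in the order $g,g+1,g+2$, with one exception: a leader who has so far seen $h$, and whose current signal is not blank, uses the order $g+1,g+2,g$. After observations of probability zero they take $g$.

These rules recursively define a myopic equilibrium. It is invariant under rotating the labels and under permuting the followers in a group. So for a follower $i$ in group $g$, the number $\phi_t(d)=\mu_{g+d}(S^i_t(h))$ depends on neither $i$ nor $g$.

We claim that in state $0$, with positive probability, a given follower $i$ in group $0$ and his leader $j$ take $0$ forever. Note that in period $1$ a follower in group $g$ takes $g+1$ exactly when his signal is $\bar g$. Let $F^i$ be the event that $i$'s first two signals are $\bar1$ and $\bar2$. Let $F^j$ be the event that $j$'s first signal is blank, and that designated followers in groups $1$ and $2$ have first signals $\bar1$ and $\bar2$. Then $\PP_0[F^i\cap F^j]=\frac12(\frac14-\zeta)^4$, and on this event both agents take $0$ in period $1$.

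For $k\in\{i,j\}$, the event $F^k$ is known to $k$ from period $2$ onward, and has probability at most $2\zeta$ in each of the states $1$ and $2$. Since $\kappa=1$, Lemma~\ref{lem:confident} gives $\PP_0[F^k,a^k_t\ne0]\le4\zeta$ for $t\ge2$. A myopic agent does no worse than he would on his own, so also $\PP_0[a^k_t\ne0]\le6\ee^{-t\Lambda(1/2)}\le6(0.8)^t$ for small $\zeta$. The sum over $t$ of the smaller of these two bounds tends to $0$ with $\zeta$. This proves the claim for small $\zeta$. In particular $\inf_t\phi_t(0)>0$, and every $\phi_t(d)$ is positive.

We now show by induction that a leader follows $h$ through period $t$ exactly when his first $t$ signals are blank. If this holds through $t-1$, then by \eqref{eq:product} his earlier signals and everyone else's actions have the same likelihood in all states. His posterior is therefore determined by his current signal. After a blank he is indifferent and takes $g$. After any other signal two actions are optimal, and he takes one other than $g$.

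In each state, then, play follows $h$ through period $t$ with probability
\[
8^{-t}\big(\phi_t(0)\phi_t(1)\phi_t(2)\big)^5 .
\]
Suppose that the common speed were at least $r_{18}$. By Lemma~\ref{lem:consensus}, both $\phi_t(1)$ and $\phi_t(2)$ would be at least $\ee^{-r_{18}t/18-o(t)}$. Since two groups err throughout $h$, the speed would be at most the left side of \eqref{eq:gap}. This is a contradiction.
\end{proof}

\section{Agent-Specific Signals}\label{app:het}

Let there be two states, and let agent $i$ have his own signal laws $\mu^i_g$, constant over time. For $r>0$ define
\[
x^i_{f,g}(r)=\max_{z\in[0,1)}\frac{\Lambda^i_{f,g}(z)-zr}{1-z}.
\]
This function is nonnegative, continuous and nonincreasing, and exceeds $r$ when $r$ is small. So $\sum_ix^i_{f,g}(r)=r$ has a unique solution. Let $r^*$ be the smaller of the solutions for the two orderings $(f,g)$. For identical agents, $r^*=r_n$.

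\begin{proposition}
Theorem~\ref{thm:bounds}(i) and Theorem~\ref{thm:main}(d) hold with $r^*$ in place of $r_n$. If $r^*<D(\mu^i_f\|\mu^i_g)$ for all $i$ and $f\ne g$, then so do Theorem~\ref{thm:main}(a)--(c), with the conditions imposed on each agent. Without this inequality the speed can be less than $r^*$, even for myopic agents.
\end{proposition}

\begin{proof}
Write $x^i=x^i_{f,g}(r^*)$, and let $z$ be the corresponding maximizer, so that $\Lambda^i_{f,g}(z)=x^i+z(r^*-x^i)$. Say that $i$ is convinced of $f$ if $X^{i,f,g}_t\ge(r^*-x^i)t$. As in Lemma~\ref{lem:convinced}, this has probability at most $\ee^{-r^*t}$ in state $g$, and fails with probability at most $\ee^{-x^it}$ in state $f$. Since $\sum_ix^i\ge r^*$, both \eqref{eq:convinced-errs} and \eqref{eq:nobody} hold with $r^*$.

As $z'\downarrow z$ we have $D(\nu_{z'}\|\mu^i_g)<r^*$ and $D(\nu_{z'}\|\mu^i_f)\to x^i$. For $z>0$ this follows from the first-order condition. For $z=0$ it follows from $x^i=0$ and $D(\mu^i_f\|\mu^i_g)\le r^*$. So Lemma~\ref{lem:consensus} holds with $x^i$ in place of $r_n/n$, and $\sum_ix^i=r^*$ for the minimizing ordering. The remaining proofs are unchanged, with $w$ and $\rho$ chosen for each agent. The assumed inequality is needed only for the choice of $\rho$.

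For the last assertion, take states $0$ and $1$, a uniform prior and matching utility. Each group $g$ has one leader, who observes everyone, and one follower, who observes that leader. Both break ties toward $g$. Signals are binary, and are correct with probability $2/3$ for leaders and $1-\zeta$ for followers. Let $r_2$ be computed from the followers' signals. Then $r^*\ge r_2$, and $r_2\to\infty$ as $\zeta\to0$.

Define $h$ and $\phi_t$ as in the proof of Theorem~\ref{thm:three}. As $\zeta\to0$, the expected total number of mistakes by a follower tends to $0$. By \eqref{eq:imitate}, so does that of his leader after period $1$. The leader is right in period $1$ with probability $2/3$, so for small $\zeta$ group $g$ takes $g$ forever with positive probability in state $g$.

Along $h$, by induction, the leaders' past signals cancel, as do the followers' likelihoods, and each leader follows his current signal. So play follows $h$ through period $t$ with probability $(2/9)^t\phi_t(0)\phi_t(1)$. If the speed were at least $r_2$, then by Lemma~\ref{lem:consensus} it would be at most $\log\frac92+r_2/2$. For small $\zeta$ this is a contradiction.
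\end{proof}

\begin{thebibliography}{9}

\bibitem[Brandl(2025)]{Brandl}
\textsc{Brandl, F.} (2025): ``The social learning barrier,'' arXiv:2504.12136.

\bibitem[Harel et~al.(2021)]{HMST}
\textsc{Harel, M., E.~Mossel, P.~Strack, and O.~Tamuz} (2021): ``Rational groupthink,'' \emph{The Quarterly Journal of Economics}, 136, 621--668.

\bibitem[Harris(1960)]{Harris}
\textsc{Harris, T.~E.} (1960): ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proceedings of the Cambridge Philosophical Society}, 56, 13--20.

\bibitem[Hoeffding(1965)]{Hoeffding}
\textsc{Hoeffding, W.} (1965): ``Asymptotically optimal tests for multinomial distributions,'' \emph{The Annals of Mathematical Statistics}, 36, 369--401.

\bibitem[Huang et~al.(2024)]{HST}
\textsc{Huang, W., P.~Strack, and O.~Tamuz} (2024): ``Learning in repeated interactions on networks,'' \emph{Econometrica}, 92, 1--27.

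\bibitem[Liu(2026)]{Liu}
\textsc{Liu, S.~L.} (2026): ``Faster than autarky,'' arXiv:2612.00118.

\bibitem[Rospuskova(2026)]{Rosp}
\textsc{Rospuskova, O.} (2026): ``Learning faster by watching others,'' arXiv:2612.04712.

\end{thebibliography}

\end{document}
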